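\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sli}{{\mathfrak{sl}}}
\newcommand{\spl}{{\mathfrak{sp}}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
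\numberwithin{equation}{section}

\title{Extremal Elements in Simple Lie Algebras of Characteristic Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a simple Lie algebra, of any dimension, over a field of
characteristic $3$, having an extremal element that is not a sandwich. We
determine exactly when $L$ fails to be generated by extremal elements. The
exceptions are the forms of two Hamiltonian algebras of dimensions $8$ and $9$,
of certain $10$-dimensional deformations of $\spl_4$, of Frank's algebra of
dimension $18$, and of Brown's algebra of dimension $29$. With a theorem of
Cohen, Ivanyos and Roozemond, this settles the question in every characteristic
other than $2$. In characteristic $2$ the exceptions have unbounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

An element $x$ of a Lie algebra $L$ over a field $\F$ of characteristic
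$p\ne2$ is \emph{extremal} if $[x,[x,L]]\subseteq\F x$. It is a
\emph{sandwich} if $[x,[x,L]]=0$, and \emph{pure} otherwise. Cohen, Ivanyos
and Roozemond \cite{CIR} proved that, for $p\neq2,3$, a simple Lie algebra with
a pure extremal element is generated by extremal elements, unless $p=5$ and it
is the $5$-dimensional Witt algebra. Their theorem gives access to the
structure theory developed in \cite{CSUW,CI,CRS,CF,CM,DM}. Much of that theory
is valid for $p=3$, but it takes generation by extremal elements as a
hypothesis. As far as we know, it has remained open when this hypothesis holds
for $p=3$.

The closest earlier result in characteristic $3$ is Brown's classification
\cite{Bro84} of finite-dimensional Freudenthal triple systems, recast by
Elduque \cite{Eld} in terms of symplectic triple systems. It concerns
$5$-graded Lie algebras built from simple triple systems, and it produces
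Kostrikin's algebras $L(\eps)$ \cite{Kos} and Brown's algebra \cite{Bro82}
besides the classical ones. However, a pure extremal element need not come from
a $5$-grading, or even lie in an $\sli_2$-triple, and its triple system may be
degenerate or infinite-dimensional although $L$ is simple. Our result covers
all these possibilities.

\begin{theorem}\label{th:main}
Let $L$ be a simple Lie algebra over a field $\F$ of characteristic $3$, and
suppose that $L$ has a pure extremal element. Then $L$ is generated by extremal
elements if and only if $L\otimes\overline\F$ is not isomorphic to one of the
following.
\begin{enumerate}[\rm(i)]
\item The Hamiltonian algebras $\cH_8$ and $\cH_9$, of dimensions $8$ and $9$
(Example~\ref{ex:ham}).
\item Kostrikin's algebras $L(\eps)$ with $\eps\ne0,-1$, and one further
deformation $K$ of $\spl_4$, all of dimension $10$ (Example~\ref{ex:kos}).
\item Frank's algebra of dimension $18$ (Example~\ref{ex:frank}).
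\item Brown's algebra of dimension $29$.
\end{enumerate}
Each algebra on this list has a pure extremal element.
\end{theorem}

Finitely many extremal elements always generate a finite-dimensional algebra
\cite[Theorem 4.1]{CSUW}. So Theorem~\ref{th:main} and \cite{CIR} have the
following consequence.

\begin{corollary}\label{cor:main}
In characteristic different from $2$, a simple Lie algebra with a pure extremal
element is locally finite-dimensional. It is generated by extremal elements
unless its dimension is $5$, $8$, $9$, $10$, $18$ or $29$.
\end{corollary}

The algebras on the list are known; for the deformations of $\spl_4$ see
\cite{KK,BLW}. What is new is that the list is exactly the set of exceptions.
In characteristic $2$ we show that no bound on the dimension of the exceptions
exists, and we do not classify them.

In Section~\ref{sec:JM} we attach to a pure extremal element a Lie superalgebra
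and an odd derivation that measures the absence of a $5$-grading. The
filtration used there is that of \cite{CI}, and the superalgebra is Elduque's
\cite{Eld}; see also \cite{CE,Smet}. The cubic term in Lemma~\ref{lem:change}
comes from Gerstenhaber's obstruction to exponentiating a derivation
\cite{Ger}. Section~\ref{sec:small} yields the exceptions (i)--(iii).
Section~\ref{sec:finite} yields (iv), and is the only place where Brown's
classification is used. Section~\ref{sec:general} treats infinite dimension and
completes the proof. Section~\ref{sec:two} contains the examples in
characteristic $2$.

\begin{notation}
Until Section~\ref{sec:two}, $\F$ has characteristic $3$, so that
$2=-1=\frac12$. We fix a pure extremal element $x$ of $L$, put $X=\ad_x$, and
define the linear form $f\ne0$ by $X^2u=f(u)x$. An element $[x,w]$ with
$f(w)=1$ is called \emph{neutral}. We let $h$ be a neutral element and put
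$H=\ad_h$. On a space with an alternating form $\la\,,\ra$ we write
\[
\sigma(a,b,c)=\la a,b\ra c+\la b,c\ra a+\la c,a\ra b,\qquad
\psi(a,b)c=\la a,c\ra b+\la b,c\ra a .
\]
\end{notation}

\section{A substitute for the Jacobson--Morozov theorem}\label{sec:JM}

A neutral element satisfies $[h,x]=2x$, but it need not act semisimply. We
first decompose $L$ under it.

\begin{lemma}\label{lem:decomp}
The algebra $L$ is the direct sum of the generalized eigenspaces $L^0$, $L^1$,
$L^{-1}$ of $H$, and there is $y\in L^1$ with $[x,y]=h$. Put
$T=L^1\cap\Ker f$, $D=L^0\cap\Ker X$, and $a^-=[y,a]$ for $a\in T$. Then
\[
L^0=\F h\oplus D,\qquad L^1=\F y\oplus T,\qquad L^{-1}=\F x\oplus T^- .
\]
Moreover $[h,D]=0$, and $[x,a]=0$, $[h,a]=a$, $[x,a^-]=a$ for $a\in T$. The set
of neutral elements is $h+T+\F x$.
\end{lemma}

\begin{proof}
Let $h=[x,w]$, $Z=\Ker X$ and $Z_0=X(\Ker f)=Z\cap XL$. We have $Xh=x$ and
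$XH=(H+1)X$. Expanding $X^2[w,v]$ gives
\[
HXv=Xv-f(v)h-f([w,v])x .
\]
Consider the $H$-invariant chain
\[
0\subseteq\F x\subseteq Z_0\subseteq Z\subseteq Z+\F h\subseteq\Ker f\subseteq L .
\]
On the first two factors $H$ acts as $-1$ and $1$. It acts as $0$ on the next
two, since $Hv=X[w,v]\in Z_0$ for $v\in Z$. The fifth factor is mapped
isomorphically onto the second by $X$, and the sixth onto the first by $X^2$.
So $H$ acts on these as $-1$ and $1$. Thus $L$ is $\Z/3$-graded by the $L^i$,
and $T$ and $D$ map isomorphically onto $Z_0/\F x$ and $Z/Z_0$. Let $y$ be the
component of $w$ in $L^1$. Then $[x,y]=h$ and $[x,a^-]=[h,a]=a$. The remaining
statements follow, as $X$ maps $L^{-1}$ into $T$ with kernel $\F x$.
\end{proof}

In particular $\dim T=\rk X-2$ does not depend on $h$. From now on $a,b,c$ are
in $T$ and $g,g'$ are in $D$. We write $ga$ for $[g,a]$, which lies in $T$.

\begin{proposition}\label{prop:table}
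There are an alternating form $\la\,,\ra$ on $T$, a symmetric bilinear map
$d:T\times T\to D$, an element $\tau\in T$, and linear maps $\delta:D\to T$ and
$\lambda:T\to D$ such that, with $m(a,b)=\lambda(a)b-\lambda(b)a$,
\begin{equation}\label{eq:table}
\begin{aligned}
{}[a,b]&=\la a,b\ra x, & [a,b^-]&=\la a,b\ra h+d(a,b),\\
[h,y]&=y+\tau, & [h,a^-]&=-a^-+\la\tau,a\ra x,\\
[g,y]&=\delta g, & [g,a^-]&=(ga)^-+\la\delta g,a\ra x,\\
[y,a^-]&=\lambda(a)+\la\tau,a\ra h,\quad &
[a^-,b^-]&=m(a,b)-\la a,b\ra(y+\tau)+\la\tau,a\ra b-\la\tau,b\ra a .
\end{aligned}
\end{equation}
The following identities hold.
\begin{gather}
\la ga,b\ra=-\la a,gb\ra,\qquad [g,d(a,b)]=d(ga,b)+d(a,gb),\label{eq:inv}\\
d(a,c)b-d(b,c)a=\sigma(a,b,c),\label{eq:S}\\
g\tau=0,\qquad d(\tau,a)=0,\label{eq:tau}\\
\delta[g,g']=g\,\delta g'-g'\delta g,\label{eq:coc}\\
-\delta d(a,b)=\lambda(a)b+\lambda(b)a+\la\tau,a\ra b+\la\tau,b\ra a,\label{eq:A}\\
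[g,\lambda(a)]=\lambda(ga)+d(\delta g,a),\label{eq:B}\\
\la\delta\lambda(a),b\ra=\la\delta\lambda(b),a\ra.\label{eq:Q}
\end{gather}
\end{proposition}

\begin{proof}
The formulas for $[a,b]$, $[a,b^-]$, $[h,y]$ and $[g,y]$ follow from the
$\Z/3$-grading on applying $X$. Those for $[h,a^-]$ and $[g,a^-]$ then follow
from $a^-=[y,a]$, and that for $[y,a^-]$ from
$X[y,a^-]=[h,a^-]+a^-$. Applying $\ad_y$ to $[a,b]$ shows that $d$ is
symmetric. Applying it to $[a,b^-]$ gives
\[
[a^-,b^-]=-\la a,b\ra(y+\tau)+\lambda(b)a+\la\tau,b\ra a-\delta d(a,b).
\]
As this is skew in $a,b$, we obtain \eqref{eq:A} and the last formula of
\eqref{eq:table}.

Applying $\ad_g$ to $[a,b]$, $[a,b^-]$, $[h,y]$, $[g',y]$ and $[y,a^-]$ gives
\eqref{eq:inv}, $g\tau=0$, \eqref{eq:coc} and \eqref{eq:B}. The Jacobi identity
for $a,b,c^-$ is \eqref{eq:S}, and $H[y,a^-]=0$ gives $d(\tau,a)=0$. Finally,
\eqref{eq:Q} is the coefficient of $x$ in the Jacobi identity for $y,a^-,b^-$.
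\end{proof}

If $\la\,,\ra\neq0$, then \eqref{eq:inv} and \eqref{eq:S} say that $T$, with
the product $d(a,b)c$ and the form $-\la\,,\ra$, is a symplectic triple system
in the sense of \cite{Eld}. Put
\[
q(a,b,c,e)=\la d(a,b)c,e\ra,\qquad Q(a,b,c,e)=q(a,b,c,e)+\la\psi(a,b)c,e\ra .
\]
By \eqref{eq:S}, the form $Q$ is totally symmetric, so
$q(a,b,c,e)=q(c,e,a,b)$. Also $d(b,a)a=d(a,a)b$ by \eqref{eq:S}, and hence
\begin{equation}\label{eq:cube}
g\,(d(a,a)a)=3\,d(a,a)ga=0 .
\end{equation}
We shall also use that, if $\la\,,\ra\ne0$ and $\dim T>2$, then
\begin{equation}\label{eq:sig}
\sigma(c,T,T)=0\quad\text{implies}\quad c=0 .
\end{equation}
Indeed, if $\la c,a\ra\ne0$, then $c$ and $a$ would span $T$. So $c$ lies in
the radical, and $\sigma(c,a,b)=\la a,b\ra c$.

Next we record how the data depend on $y$ and $h$.

\begin{lemma}\label{lem:change}
Let $c\in T$ and $E=d(c,c)$.
\begin{enumerate}[\rm(a)]
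\item Replacing $y$ by $y+c$ adds $gc$ to $\delta g$ and $d(c,a)$ to
$\lambda(a)$. It does not affect $\la\,,\ra$, $d$ or $\tau$.
\item Replacing $h$ by $h-c$ replaces $\tau$ by an element of $\tau+Ec+\F x$.
\item Suppose that $\tau=0$ and $Ec=0$. Then, up to isomorphism, replacing $h$
by $h-c$ does not affect $D$, the $D$-module $T$, $\la\,,\ra$, $d$ or $\tau$,
and it adds to $\lambda$ the map
\[
\lambda_c(a)=\la c,a\ra E-d(c,Ea).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{eq:table}. Put $C=\ad_c$. Then $[H,C]=C$ and
\begin{gather*}
Cy=-c^-,\qquad C^2y=-E,\qquad C^3y=Ec,\\
Ca^-=\la c,a\ra h+d(c,a),\qquad C^2a^-=-\la c,a\ra c-Ea .
\end{gather*}

(b) We have $(H^3-H)w\in-\tau+\F x$ whenever $f(w)=1$. Now use
$(H-C)^3-(H-C)=H^3-H-C^3$.

(c) Here $C^3=0$. The linear map $\Phi=1+C-C^2$ satisfies $\Phi x=x$,
$\Phi h=h-c$, $\Phi X=X\Phi$ and $\Phi H=(H-C)\Phi$. So we may keep $h$, $y$,
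$T$, $D$ and use the bracket $\Phi^{-1}[\Phi u,\Phi v]$ instead. We have
\[
[\Phi u,\Phi v]-\Phi[u,v]=-[Cu,C^2v]-[C^2u,Cv]+[C^2u,C^2v].
\]
Give $x$, $T$, $L^0$, $T^-$, $y$ the degrees $2,1,0,-1,-2$. The bracket does
not lower the total degree, and $C$ raises it by $1$. So the new bracket
differs from the old one by terms that raise it by at least $3$. Hence products
of total degree $\ge0$ are unchanged, and $a^-$ changes by a multiple of $x$.
To $[y,a^-]\in L^0$ is added
\[
-[Cy,C^2a^-]-[C^2y,Ca^-]=\la c,a\ra E+d(c,Ea)+[E,d(c,a)]=\lambda_c(a).\qedhere
\]
\end{proof}

Let $\fs=D\oplus T$ be the superalgebra with even part $D$, odd part $T$, and
product $d$ on $T$. A pair of linear maps $(\delta,\lambda)$ satisfies
\eqref{eq:coc}, \eqref{eq:B}, and \eqref{eq:A} with $\tau=0$ precisely when
\[
\pd g=-\delta g,\qquad \pd a=\lambda(a)
\]
defines an odd derivation $\pd$ of $\fs$. The change in
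Lemma~\ref{lem:change}(a) adds to $\pd$ the inner derivation defined by $c$.

\begin{lemma}\label{lem:MC}
Every odd derivation of $\fs$ satisfies
\begin{gather}
g\,m(a,b)-m(ga,b)-m(a,gb)=\sigma(a,b,\delta g),\label{eq:M}\\
d(m(a,b),c)+d(m(b,c),a)+d(m(c,a),b)=\lambda(\sigma(a,b,c)).\label{eq:C}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:M}, apply \eqref{eq:B} to $b$, antisymmetrize in $a,b$, and use
\eqref{eq:S}. By \eqref{eq:B}, \eqref{eq:inv} and \eqref{eq:A},
\[
\lambda(d(a,c)b)=-d(\lambda(b)a,c)-d(a,\lambda(b)c)+d(\lambda(a)c+\lambda(c)a,b).
\]
Antisymmetrizing in $a,b$ gives \eqref{eq:C}.
\end{proof}

Let $R$ be the radical of $\la\,,\ra$. By \eqref{eq:S},
$\fr=\{g\in D\mid gT\subseteq R\}\oplus R$ is an ideal of $\fs$.

\begin{lemma}\label{lem:simple}
Let $L$ be simple.
\begin{enumerate}[\rm(a)]
\item We have $D=d(T,T)+\lambda(T)$, and $\la\,,\ra\neq0$ unless $T=0$.
\item If $\dim T>2$, then $\tau=0$.
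\item If $\tau=0$, then $\pd^2\fr\subseteq\fr$ and $\fr\cap\pd^{-1}\fr=0$.
\item If $\dim T>2$ and $R=0$, then $D=d(T,T)$ acts faithfully on $T$, and
$d(c,c)c=0$ for all $c$. Moreover, $\delta=0$ implies $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subspace $\F h+d(T,T)+\lambda(T)+L^1+L^{-1}$ is an ideal of $L$. If the
form vanishes, so is $T+D+T^-$.

(b) This follows from \eqref{eq:tau}, \eqref{eq:S} and \eqref{eq:sig}.

(c) The even derivation $\pd^2$ is skew on $T$ by \eqref{eq:Q}, so it preserves
$R$ and $\fr$. Hence $\fk=\fr\cap\pd^{-1}\fr$ is a $\pd$-stable ideal of $\fs$.
By \eqref{eq:table}, $\fk+(\fk\cap T)^-$ is a proper ideal of $L$.

(d) If $gT=0$, then $\delta g=0$ by \eqref{eq:M} and \eqref{eq:sig}, so $g=0$ by
(c). Given $c$, choose $a,b\in c^\perp$ with $\la a,b\ra=1$. Then \eqref{eq:C}
shows that $\lambda(c)\in d(T,T)$. The element $t=d(c,c)c$ is killed by $D$, so
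$d(t,T)=0$ by the symmetry of $q$, and $t=0$ by \eqref{eq:S} and
\eqref{eq:sig}. If $\delta=0$, then $\la\lambda(a)b,c\ra$ is skew in $a,b$ and
symmetric in $b,c$, hence zero.
\end{proof}

We say that $h$ \emph{splits} if $\tau=0$ and $\pd$ is inner. Then $y$ can be
chosen so that $\delta=0$ and $\lambda=0$. In that case the degrees
$2,1,0,-1,-2$ used above define a $\Z$-grading of $L$, and $y$ is extremal.
Splitting amounts to the solvability of a system of linear equations, so it is
unaffected by field extension.

\begin{theorem}\label{th:split}
Let $L$ be simple. If all neutral elements split, then $L$ is generated by
extremal elements. The converse holds if $L$ is finite-dimensional and $\F$ is
algebraically closed.
\end{theorem}

\begin{proof}
Suppose that all neutral elements split, and choose $y$ as above. Every neutral
element is the bracket of $x$ with an extremal element. So the subalgebra
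generated by the extremal elements contains $x$, $y$ and $h+T+\F x$. It then
contains $T^-$ and $d(T,T)=D$, and equals $L$.

Conversely, let $L$ be generated, and hence spanned \cite[Lemma 2.5]{CSUW}, by
extremal elements. Choose an extremal $y$ with $f(y)=1$ and put $h=[x,y]$. Then
$[h,y]=[y,[y,x]]=y$ by \cite[Lemma 2.1]{CSUW}, so $\tau=0$. From
$\ad_y^2L\subseteq\F y$ we get $\lambda=0$ and $\delta=0$. Thus $h$ splits.

The grading defines a cocharacter of the linear algebraic group $A$ of
automorphisms of $L$. The elements of $A$ that it contracts to $1$ form a
smooth unipotent subgroup $U$, whose Lie algebra is the part of $\Lie A$ of
positive degree \cite[Proposition 2.1.8]{CGP}. For extremal $u$ the maps
$\exp(s\ad_u)$ are automorphisms. Hence $\ad_L\subseteq\Lie A$, and
$\ad_{T+\F x}\subseteq\Lie U$. The group $U$ fixes $x$, so it acts on the
affine space $h+T+\F x$ of neutral elements. The orbit of $h$ is open because
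$[T+\F x,h]=T+\F x$, and it is closed because $U$ is unipotent. So every
neutral element is conjugate to $h$, and splits.
\end{proof}

\section{The small and the degenerate case}\label{sec:small}

From here until the proof of Theorem~\ref{th:main}, $\F$ is algebraically
closed and $L$ is simple. We begin with the examples in which $\dim T=2$.

\begin{example}\label{ex:ham}
Let $O=\F[s,t]/(s^3,t^3)$. Define $\cH_8$ to be $O/\F$, and $\cH_9$ to be $O$,
with the respective brackets
\[
[u,v]=(1+s^2t^2)(u_sv_t-u_tv_s),\qquad [u,v]=(u_s+u)v_t-u_t(v_s+v).
\]
These are the Hamiltonian algebras of Block and of Albert--Zassenhaus; see
\cite{Str}. Both are simple. In $\cH_8$, a nonzero ideal contains elements with
any prescribed lowest term of degree $1$, $2$ or $3$, and $[s,t]=s^2t^2$ shows
that the algebra is perfect. In $\cH_9$ we have $\ad_1=\pd_t$ and
$\ad_t=t\pd_t-\pd_s-1$, so a nonzero ideal contains $1$, and then everything.

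In both algebras $x=s^2$ satisfies $X^2v=s^2v_{tt}$ and $\rk X=4$. So $x$ is a
pure extremal element with $\dim T=2$.
\end{example}

\begin{example}\label{ex:kos}
Let $T$ have a basis $a,b$ with $\la a,b\ra=1$. For $\eps\ne0$ and
$\mu,\nu\in\F$, let $K(\eps,\mu,\nu)$ be the algebra defined by
Lemma~\ref{lem:decomp} and \eqref{eq:table}, with
\[
D=\sli(T),\quad d=\eps\psi,\quad\tau=0,\quad
\lambda(a)=\mu\,d(b,b),\quad\lambda(b)=\nu\,d(a,a),
\]
and with $\delta$ given by \eqref{eq:A}. Then $K(\eps,0,0)$ is Kostrikin's
simple algebra $L(\eps)$, and $L(-1)\cong\spl_4$
\cite[Proposition 2.12, Remark 2.13]{Eld}. For all $c,u\in T$ we have
$d(c,c)c=0$ and
\begin{equation}\label{eq:lc}
\lambda_c(u)=(1+\eps)\la c,u\ra\,d(c,c).
\end{equation}
Taking $c\in\F a$ and $c\in\F b$ in Lemma~\ref{lem:change}(c), we see that
$K(\eps,\mu,\nu)\cong L(\eps)$ for $\eps\ne-1$. The structure constants are
polynomials in $\eps^{\pm1},\mu,\nu$, so the Jacobi identity holds for
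$\eps=-1$ as well. We put $K=K(-1,0,1)$. It is simple because its associated
graded algebra is $\spl_4$.

Whenever $d(z,z)z=0$ for all $z\in T$, the function
\[
\varphi(z)=\la\lambda(z)z,z\ra
\]
is unchanged by adding an inner derivation to $\pd$. Here
$\varphi(sa+tb)=-\eps(\mu s^3+\nu t^3)$. So $K$, and $L(\eps)$ for
$\eps\ne-1$, have neutral elements that do not split.
\end{example}

By \cite[Proposition 2.7]{Eld}, a $2$-dimensional symplectic triple system has
a basis $a,b$ with $\la a,b\ra=1$ for which the product $d(u,v)w$ is of one of
three types:
\begin{enumerate}[(I)]
\item it is zero;
\item $d(a,a)a=b$, and all other products of basis vectors vanish;
\item it is $\eps\psi(u,v)w$, with $\eps\ne0$.
\end{enumerate}
We write $e$ for the map $a\mapsto b\mapsto0$. In type (II), $D$ acts by
multiples of $e$, by \eqref{eq:cube}.

\begin{proposition}\label{prop:two}
Suppose that $\dim T=2$ and that some neutral element does not split. Then $L$
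is isomorphic to $\cH_8$, $\cH_9$, $K$, or $L(\eps)$ with $\eps\ne0,-1$. Each
of these algebras has a neutral element that does not split.
\end{proposition}

\begin{proof}
We first bring an arbitrary simple $L$ with $\dim T=2$ into a normal form.

Suppose that $\tau\ne0$. Choose $a$ with $\la a,\tau\ra=1$ and put $g=d(a,a)$.
By \eqref{eq:tau}, $DT\subseteq\F\tau$. So \eqref{eq:A} gives
$\delta g\in-a+\F\tau$ and $\lambda(\tau)a=\tau$. Therefore
$[\lambda(\tau),g]=2d(\tau,a)=0$, and \eqref{eq:coc} yields
$g\,\delta\lambda(\tau)=\lambda(\tau)\delta g=-\tau$. Hence $ga$ is a nonzero
multiple of $\tau$. By Lemma~\ref{lem:change}(b), with $c\in\F a$, we can
change $h$ so that $\tau=0$. We assume this from now on.

Let $\rho:D\to\sli(T)$ be the action. By Lemma~\ref{lem:simple}(c) and
\eqref{eq:coc}, the map $g\mapsto(\rho g,\delta g)$ embeds $D$ in
$\sli(T)\ltimes T$. Let $W=\{w\mid(0,w)\in D\}$. For $w\in W$, \eqref{eq:B}
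gives $d(w,u)=(0,-\lambda(u)w)$. Comparing with \eqref{eq:A}, we find
\[
\rho\,d(W,T)=0,\qquad\rho\lambda(W)=0 .
\]

\emph{Type} (III). Here $W=0$, so $D=\sli(T)$. Let
$g=\operatorname{diag}(1,-1)$ and choose $y$ so that $\delta g=0$. By
\eqref{eq:B}, $\lambda$ commutes with $g$. This means that
$L\cong K(\eps,\mu,\nu)$, which is $L(\eps)$ if $\eps\ne-1$. If $\eps=-1$ and
$\varphi\ne0$, then $\varphi$ is the cube of a nonzero linear form. We may then
choose the basis so that $(\mu,\nu)=(0,1)$, and $L\cong K$.

\emph{Type} (II). Choose $y$ so that $\rho\lambda(a)=0$. From
$0=[d(a,a),d(a,a)]=2d(a,b)$ and \eqref{eq:A} we get $\rho\lambda(b)=0$. Then
$\delta d=0$. The map $\delta\lambda$ has image in $W\subseteq\F b$, and it is
traceless by \eqref{eq:Q}. So, for some $t\in\F$,
\begin{equation}\label{eq:n1}
d(a,a)=(e,0),\quad\lambda(a)=(0,tb),\quad d(b,T)=0,\quad\lambda(b)=0 .
\end{equation}

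\emph{Type} (I). If $\rho\lambda=0$, then by \eqref{eq:A} and \eqref{eq:Q}
\begin{equation}\label{eq:n2}
d=0,\qquad\lambda(u)=(0,\Lambda u)\quad\text{with }\Lambda\in\sli(T).
\end{equation}
Let $\rho\lambda\ne0$. Then $W\ne T$. Also $\delta d\ne0$, since otherwise
$\la\lambda(u)v,w\ra$ would be skew in $u,v$ and symmetric in $v,w$. As
$\delta d$ takes values in $W$, we may choose the basis with $W=\F b$. Now
$\rho\lambda(b)=0$, and \eqref{eq:A} gives $\rho\lambda(a)=se$ with $s\ne0$,
$d(a,a)=(0,sb)$, and $d(b,T)=0$. In particular $\lambda(b)\in\F d(a,a)$. For
$c\in\F a$ we have $\lambda_c(u)=\la c,u\ra d(c,c)$, so we can change $h$ to
make $\lambda(b)=0$. Then \eqref{eq:Q} gives, for some $t\in\F$,
\begin{equation}\label{eq:n3}
d(a,a)=(0,sb),\quad\lambda(a)=(se,tb),\quad d(b,T)=0,\quad\lambda(b)=0 .
\end{equation}

We now compare \eqref{eq:n1}, \eqref{eq:n2} and \eqref{eq:n3}. In all three
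cases $m=0$. Put
\[
(u_1,u_2,u_3)=(y,a,b),\qquad(v_1,v_2,v_3)=(x,-b^-,a^-),
\]
and regard these as dual bases of $U=L^1$ and $U^*=L^{-1}$. For cyclic
$(i,j,k)$ we have $[u_i,u_j]=v_k$ and $[v_i,v_j]=-u_k$. The algebra $L^0$ acts
faithfully on $U$ by traceless maps, dually on $U^*$, and is spanned by
$[U,U^*]$. By \eqref{eq:table},
\[
[[u,v],u']=-v(u)u'+\beta(u,u')\gamma(v)\qquad(u,u'\in U,\ v\in U^*),
\]
where $\beta$ is a symmetric form on $U$ and $\gamma:U^*\to U$ is a symmetric
map with image in the radical of $\beta$. Their nonzero values on the bases are
as follows.
\[
\begin{array}{lll}
\text{\eqref{eq:n1}}:&\beta(a,a)=1,\ \beta(y,y)=t,&\gamma(v_3)=b;\\
\text{\eqref{eq:n2}}:&\beta(y,y)=1,&\gamma(v_2)=-\Lambda b,\ \gamma(v_3)=\Lambda a;\\
\text{\eqref{eq:n3}}:&\beta(a,y)=s,\ \beta(y,y)=t,&\gamma(v_3)=b.
\end{array}
\]
Thus $L$ is determined by $\beta\otimes\gamma$, and
$\dim L=7+\rk\beta\cdot\rk\gamma\le9$. The tensors $\beta\otimes\gamma$ with
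given ranks form one orbit under $\mathrm{GL}(U)$. Scalars act trivially on
them, so they form one orbit under $\mathrm{SL}(U)$. The substitution
$u_i\mapsto-v_i$, $v_i\mapsto-u_i$ interchanges $\beta$ and $\gamma$. So we
obtain at most one algebra of dimension $8$ and one of dimension $9$. By
Example~\ref{ex:ham} these are $\cH_8$ and $\cH_9$.

There remain $K(-1,0,0)$ and \eqref{eq:n2} with $\Lambda=0$. In both, $h$
splits, and $d(c,c)c=0$ and $\lambda_c=0$ for all $c$. So $h-c$ splits, and so
does its conjugate $h-c+sx=\exp(sX)(h-c)$. These cases are therefore excluded
by the hypothesis.

Finally, suppose that all neutral elements split. Then $D=d(T,T)$ is faithful
on $T$, and type (II) is excluded by Lemma~\ref{lem:change}(b). So $\dim L$ is
$7$ or $10$, and $L$ is neither $\cH_8$ nor $\cH_9$. The algebras $K$ and
$L(\eps)$ were dealt with in Example~\ref{ex:kos}.
\end{proof}

\begin{example}\label{ex:frank}
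Let $O=\F[z]/(z^3)$. Frank's simple algebra \cite{Fra} contains the subalgebra
$O\,\pd_z\cong\sli_2$, and as a module for it is
\[
O\,\pd_z\ \oplus\ (\sli_2\otimes O)\ \oplus\ (\F^2\otimes O_{\rm div}),
\]
where $u\pd_z$ acts on $O$ by $v\mapsto uv'$ and on $O_{\rm div}$ by
$v\mapsto(uv)'$; see \cite[\S4.4]{Str} or \cite[\S1.3]{Smet}. The element
$x=z^2\pd_z$ acts on both $O$ and $O_{\rm div}$ with rank $1$ and square zero.
So $x$ is a pure extremal element with $\dim T=5$. In particular $R\ne0$.
\end{example}

\begin{proposition}\label{prop:frank}
If $R\ne0$, then $h$ does not split and $L$ is isomorphic to Frank's algebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:simple}, $\dim T>2$, $\tau=0$, and $\pd$ maps $\fr$
injectively to $\bar\fs=\fs/\fr=\bar D\oplus\bar T$. In particular $\pd$ is not
inner. The image is an ideal $\fa\oplus I$ of $\bar\fs$ with $\fa\ne0$. We
compute in $\bar\fs$, where the form is nondegenerate and $\bar D$ is faithful.

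Let $A\in\fa$ be the image of $\lambda(r)$, with $r\in R$. Taking $c=r$ in
\eqref{eq:C} gives $d(Aa,b)-d(a,Ab)=\la a,b\ra A$. By the symmetry of $q$, this
is equivalent to
\begin{equation}\label{eq:cliff}
A\,d(u,v)+d(u,v)A=\la Au,v\ra\cdot1\qquad(u,v\in\bar T).
\end{equation}

Suppose that $\dim\bar T>2$. We have $I\supseteq\fa\bar T\ne0$, and
$\sigma(I,\bar T,\bar T)\subseteq I$ by \eqref{eq:S}. So $I$ contains $u^\perp$
for every nonzero $u\in I$, which forces $I=\bar T$. We may therefore take
$A=d(z,z)\ne0$. Then $A^2$ is scalar by \eqref{eq:cliff} and kills $z$ by
\eqref{eq:cube}, so $A^2=0$. Choose $a$ with $\la Aa,a\ra\ne0$. By
\eqref{eq:inv} and \eqref{eq:cliff},
\[
2A\,d(a,a)c=2d(Aa,a)c+\la Aa,a\ra c .
\]
Modulo $\F a+A\bar T$, \eqref{eq:S} and \eqref{eq:cliff} give
$d(Aa,a)c\equiv d(c,a)Aa-\la Aa,a\ra c\equiv-\la Aa,a\ra c$. Hence
$c\in\F a+A\bar T$ for all $c$. So the totally isotropic subspace $A\bar T$ has
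codimension at most $1$, a contradiction.

Thus $\dim\bar T=2$. In types (I) and (II) the left side of \eqref{eq:cliff}
vanishes, which is impossible for $A\ne0$. In type (III) it equals
$\eps\tr(A\psi(u,v))=\eps\la Au,v\ra$, so $\eps=1$. Therefore
$\bar\fs=\sli(\bar T)\oplus\bar T$ with $d=\psi$. This superalgebra is simple,
so $\pd:\fr\to\bar\fs$ is bijective.

Let $\xi$ be an odd variable with $\xi^2=0$. Then
$s\mapsto\bar s+\xi\,\overline{\pd s}$ is an isomorphism
$\fs\to\F[\xi]\otimes\bar\fs$. It carries $\pd$ to $\pd/\pd\xi+\xi\Delta$,
where $\Delta$ is the derivation of $\bar\fs$ induced by $\pd^2$. Now $\Delta$
is skew on $\bar T$, and $\bar T$ generates $\bar\fs$. So $\Delta$ is inner,
and so is $\xi\Delta$. Hence $y$ can be chosen so that $\pd=\pd/\pd\xi$. All
the data in \eqref{eq:table} are now determined, so $L$ is unique up to
isomorphism. By Example~\ref{ex:frank} it is Frank's algebra.
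\end{proof}

\section{The finite-dimensional case}\label{sec:finite}

In this section and the next we assume that $R=0$ and $\dim T>2$. Thus
$\tau=0$ and Lemma~\ref{lem:simple}(d) applies. The first lemma holds in any
dimension.

\begin{lemma}\label{lem:flag}
Suppose that $d(a,a)=0$ and $\la a,b\ra=1$. Then $d(a,Da)=0$, and $g=d(a,b)$
acts as $0,1,-1,0$ on the successive factors of
$0\subseteq\F a\subseteq\F a+Da\subseteq a^\perp\subseteq T$.
\end{lemma}

\begin{proof}
We have $d(a,Da)=0$ by \eqref{eq:inv}, and $Da\subseteq a^\perp$ by the
symmetry of $q$. Also $ga=d(a,a)b=0$, so $gT\subseteq a^\perp$. For $j\in Da$
and $u\in a^\perp$, \eqref{eq:S} gives $gj=j+\la b,j\ra a$ and
$gu=-u+\la u,b\ra a+d(u,b)a$.
\end{proof}

Now let $T$ be finite-dimensional, and suppose in addition that $d(b,b)=0$.
Then $gb=0$, and
\[
T=\F a\oplus J\oplus J'\oplus\F b,
\]
where $J$ and $J'$ are the eigenspaces of $g$ for $1$ and $-1$. These are
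totally isotropic and dual to each other. By \eqref{eq:S}, $d(b,j)a=-j$ for
$j\in J$, and $d(a,k)b=k$ for $k\in J'$. Hence $d(a,J)=d(b,J')=0$.

Give the four summands the degrees $3,1,-1,-3$. If $q$ is nonzero on four
homogeneous vectors, their total degree is even and divisible by $3$. Total
degree $\ge6$ requires two arguments in $\F a$, or one in $\F a$ and three in
$J$, and then $q$ vanishes. The same holds for total degree $\le-6$. So $\fs$
is $\Z$-graded, with $D=D_{-2}\oplus D_0\oplus D_2$, and $g$ acts on each
component as its degree. Let $N$ be the symmetric trilinear form
$q(b,\cdot,\cdot,\cdot)$ on $J$.

\begin{lemma}\label{lem:out}
In this situation, the space of odd derivations of $\fs$ modulo inner ones has
dimension at most $2$. Suppose that it is nonzero. Then, after replacing
$(a,b)$ by $(b,-a)$ if necessary, $\dim J=3$, $N\ne0$, and $D_0$ acts on $J$
with trace zero.
\end{lemma}

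\begin{proof}
A homogeneous odd derivation of degree $n$ satisfies $[\ad_g,\pd]=n\pd$, so it
is inner unless $3\mid n$. As $n$ is odd and $|n|\le5$, only $n=\pm3$ matters.
By symmetry it suffices to treat $n=-3$.

Put $P=\lambda(a)\in D_0$. We have $\lambda(J')=0$ and $\lambda(b)=0$ by
degrees. Applied to $d(a,a)=0$ and $d(a,j)=0$, \eqref{eq:A} gives $Pa=0$, hence
$Pb=0$, and $\lambda(j)a=-Pj$. Every $g'\in D_{-2}$ satisfies
$g'=[g,g']=-d(g'a,b)$. Therefore
\[
\lambda(j)=d(Pj,b),\qquad m(j,k)=\la Pj,k\ra b\qquad(j\in J,\ k\in J').
\]
If $P$ acts on $J$ as a scalar $s$, then $P=sg$, so $\lambda=s\,d(b,\cdot)$ and
$\pd$ is inner. On $J$ consider the form
\[
\omega(j_1,j_2,j_3)=\la m(j_1,j_2),j_3\ra=N(Pj_1,j_2,j_3)-N(j_1,Pj_2,j_3).
\]
Since $P$ annihilates $N$ and $p=3$, this form is cyclically symmetric, hence
alternating. Applying \eqref{eq:C} for $j_1,j_2,k$ to $a$, we get
\begin{equation}\label{eq:star}
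d(m(j_1,j_2),k)\,a=\la Pj_2,k\ra j_1-\la Pj_1,k\ra j_2
-\la j_2,k\ra Pj_1+\la j_1,k\ra Pj_2 .
\end{equation}

Suppose that $\pd$ is not inner. Choose $j\in J$ such that $j$ and $Pj$ are
independent, and let $J_0$ be their span. Taking $j_1=j$, $j_2=Pj$, and $k$
with $\la j,k\ra=0$ and $\la Pj,k\ra=1$ in \eqref{eq:star}, we see that
$m(j,Pj)\ne0$. So the linear form $\ell=\omega(j,Pj,\cdot)$ is nonzero, and it
vanishes on $J_0$. Next take $j_1=j$ and $k=m(j,j_3)$. Then $\la j,k\ra=0$ and
$\la Pj,k\ra=\ell(j_3)$, so
\[
d(m(j,j_2),m(j,j_3))\,a\in-\ell(j_3)j_2+J_0 .
\]
The left side is symmetric in $j_2,j_3$. It follows that $\dim J/J_0=1$. Thus
$\dim J=3$ and $\omega\ne0$, and hence $N\ne0$. The linear map
$\pd\mapsto\omega$ now embeds the derivations of degree $-3$, modulo inner
ones, in the line $\bigwedge^3J^*$. Finally, $\delta D_0\subseteq\F b$, so
$D_0$ annihilates $\omega$ by \eqref{eq:M}. This means that it has trace zero
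on $J$.
\end{proof}

The system $T$ is simple \cite[Proposition 2.4]{Eld}. Brown's classification
\cite{Bro84}, in the form \cite[Theorem 2.32]{Eld}, says that a
finite-dimensional simple symplectic triple system of dimension $>2$ over $\F$
is one of the following.
\begin{enumerate}[(A)]
\item The system with $d=-\psi$.
\item The system $\F\oplus J\oplus J\oplus\F$ of $2\times2$ matrices attached
to a Jordan algebra $J$ as in \cite[Theorem 2.21]{Eld}. Here $J$ belongs either
to a nondegenerate quadratic form, and has zero cross product, or to a
nondegenerate cubic form.
\item The $8$-dimensional system $(V_1\otimes\sli(V_2))\oplus V_2$ of
\cite[Proposition 2.14]{Eld}, where $\dim V_i=2$. Its $5$-graded Lie algebra is
Brown's algebra.
\end{enumerate}
We need only the following features of the defining formulas. In (B), suitable
multiples $a,b$ of the diagonal matrix units satisfy $d(a,a)=d(b,b)=0$ and
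$\la a,b\ra=1$. The two eigenspaces are the two copies of $J$, and $N$ is zero
in the quadratic case and a nonzero multiple of the polarized cubic form
otherwise. In (C), such a pair $a,b$ is found among the tensors $v\otimes n$
with $n$ nilpotent, and $V_2$ is a subsystem of type (III) with $\eps=1$.

\begin{proposition}\label{prop:finite}
In cases {\rm(A)} and {\rm(B)}, $h$ splits. In case {\rm(C)}, $L$ is isomorphic
to Brown's algebra and has a neutral element that does not split.
\end{proposition}

\begin{proof}
(A) Here $D=\spl(T)$. Take a symplectic basis $a_i,b_i$ and a diagonal $g\in D$
with eigenvalues $\pm\alpha_i$, where the $\alpha_i$ are independent over
$\F_3$. Choose $y$ so that $\delta g=0$. By \eqref{eq:B}, $\lambda$ commutes
with $g$, so $\lambda(a_i)\in\F\psi(b_i,b_i)$ and
$\lambda(b_i)\in\F\psi(a_i,a_i)$. Hence $m=0$. Then $\lambda=0$ by
\eqref{eq:C}, and $\delta=0$ by \eqref{eq:A}.

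(B) If $h$ does not split, Lemma~\ref{lem:out} shows that $J$ is the
$3$-dimensional algebra of a nondegenerate cubic form. So $J=\F\times\F\times\F$,
and its basis of idempotents satisfies $N(e_1,e_2,e_3)\ne0$ and
$N(e_i,e_i,J)=0$. Take $g'=d(j,k)\in D_0$ with $\la j,k\ra=1$. By \eqref{eq:S},
$g'a=a$, so $g'b=-b$. The invariance of $q$, evaluated at $b,e_1,e_2,e_3$,
shows that $g'$ has trace $1$ on $J$. This contradicts Lemma~\ref{lem:out}.

(C) By Lemma~\ref{lem:change}(c), each $\lambda_c$ belongs to an odd derivation
$\pd_c$ of $\fs$. For $c,z\in V_2$, \eqref{eq:lc} gives
$\la\lambda_c(z)z,z\ra=\la c,z\ra^3$. The corresponding function $\varphi$ of
an inner derivation is zero. So for a basis $c_1,c_2$ of $V_2$, the derivations
$\pd_{c_1}$ and $\pd_{c_2}$ are independent modulo inner ones. By
Lemma~\ref{lem:out} they span all odd derivations modulo inner ones. Since
$\pd_{sc}=s^3\pd_c$, two changes of $h$ make $\pd$ inner. Then $L$ is the
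$5$-graded algebra of $T$. One more change of $h$ makes $\pd$ outer.
\end{proof}

\section{The general case}\label{sec:general}

It remains to treat infinite-dimensional $T$ with $R=0$, for which we have no
classification to rely on. We show directly that $h$ splits. For operators on
$T$ we write $A\equiv B$ if $A-B$ has finite rank. Put $M_a=m(a,\cdot)$. Then
\eqref{eq:M} gives
\begin{equation}\label{eq:Mfin}
[g,M_a]-M_{ga}\equiv\la\delta g,a\ra\cdot1 .
\end{equation}
So $I=\{a\in T\mid M_a\equiv\kappa(a)\cdot1\text{ for some }\kappa(a)\in\F\}$
is a $D$-submodule. On it, $\kappa$ is a linear form with
$\kappa(ga)=-\la\delta g,a\ra$.

\begin{lemma}\label{lem:I}
If $I$ has finite codimension in $T$, then $h$ splits.
\end{lemma}

\begin{proof}
Choose $a,c\in I$ with $\la a,c\ra=1$. For any $b$, \eqref{eq:S} gives
$d(a,c)b\in-b+I$. Interchanging $a$ and $c$ gives $d(a,c)b\in b+I$. So $I=T$.

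For all $a,b,c$ we now have
$\kappa(d(a,b)c)=\la\lambda(a)b+\lambda(b)a,c\ra$ by \eqref{eq:A}. With
\eqref{eq:S} this yields $\kappa(\sigma(a,b,c))=\la m(a,b),c\ra$. Fixing $a,b$
with $\la a,b\ra=1$, we see that $\kappa=\la v,\cdot\,\ra$ for some $v\in T$.
Then $\delta g=gv$ for all $g$. So we can choose $y$ with $\delta=0$, and
Lemma~\ref{lem:simple}(d) applies.
\end{proof}

\begin{lemma}\label{lem:suff}
Each of the following conditions implies that $h$ splits.
\begin{enumerate}[\rm(a)]
\item Some nonzero $g\in D$ has finite rank.
\item Some $g\in D$ is annihilated by a power of $t^3-t$ and has a
$2$-dimensional generalized $0$-eigenspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Mfin}, $I$ contains the image of every element of $D$ of
finite rank. Let $a=ga_0\ne0$ and $b\in a^\perp\cap\Ker g$. Then
$d(a,b)=[g,d(a_0,b)]$ has finite rank. So $I$ contains
$d(a,b)c-d(c,b)a=\la a,c\ra b+\la c,b\ra a$ for all $c$. Hence $b\in I$, and
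Lemma~\ref{lem:I} applies.

(b) We may assume that (a) fails. Let $T_0,T_1,T_{-1}$ be the generalized
eigenspaces of $g$, and choose $y$ so that $\delta g\in T_0$. By \eqref{eq:M},
a power of $g$ annihilates the bilinear map $m$. So
$m(T_i,T_j)\subseteq T_{i+j}$, with indices modulo $3$.

Fix $j_1,j_2\in T_1$ and put $n=m(j_1,j_2)\in T_{-1}$. As
$m(T_1,T_{-1})\subseteq T_0$, identity \eqref{eq:C} for $j_1,j_2$ and
$k\in T_{-1}$ shows that $d(n,T_{-1})$ is finite-dimensional. For $u\in T_0$
and $k\in T_{-1}$ we have $d(n,u)k=d(n,k)u$ by \eqref{eq:S}. Also $d(n,u)$ maps
$T_1$ into $T_0$. So $d(n,u)$ has finite rank, and is therefore zero. Taking
$a,b\in T_0$ with $\la a,b\ra=1$, we get $n=d(a,n)b-d(b,n)a=0$.

Thus $m(T_1,T_1)=0$, and likewise $m(T_{-1},T_{-1})=0$. So $M_j\equiv0$ for
$j\in T_{\pm1}$, and Lemma~\ref{lem:I} applies.
\end{proof}

To verify one of these conditions, fix $z\ne0$ in $T$ and put $E=d(z,z)$. Since
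$Ez=0$, the operator $E$ acts on the symplectic space $V=z^\perp/\F z$. Write
$a\circ b=d(a,b)z$. Computing $[E,d(a,b)]$ by \eqref{eq:inv} in two ways gives
\begin{equation}\label{eq:P}
d(Ea,b)+d(a,Eb)=d(z,a\circ b).
\end{equation}
This makes $\circ$ associative up to factors involving $E$ and correction terms
involving the form. The next lemma comes from the resulting pentagon identity.

\begin{lemma}\label{lem:pent}
Suppose that $E^2$ is not scalar on $V$. If $1,E^2,E^4$ are independent on $V$,
put $\gamma=0$. Otherwise let $E^4=\gamma E^2+\gamma_0$ on $V$. Then
$d(z,(E^2+\gamma)w)\equiv0$ for all $w$ in a subspace of finite codimension in
$T$.
\end{lemma}

\begin{proof}
On $z^\perp$, the trilinear form $N(a,b,c)=\la a\circ b,c\ra=Q(z,a,b,c)$ is
symmetric and $E$-invariant. Consider multilinear forms in
$a_1,\dots,a_5\in z^\perp$. They are a module over $\F[t_1,\dots,t_5]$, where
$t_i$ substitutes $Ea_i$ for $a_i$. For $\{i,j,k,l,n\}=\{1,\dots,5\}$ put
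\[
s_{ij}=t_i+t_j,\quad C_{ij}=\la a_i,a_j\ra N(a_k,a_l,a_n),\quad
Y_{ij}=Q(a_k,a_l,a_n,a_i\circ a_j).
\]
Apply \eqref{eq:P} for $a_i,a_j$ to $a_k$, pair with $a_l\circ a_n$, and use
$\la a_l\circ a_n,z\ra=\la Ea_l,a_n\ra$. This gives
\[
s_{ij}(Y_{ln}+C_{ik}+C_{jk})-t_lC_{ln}=Q(z,a_i\circ a_j,a_k,a_l\circ a_n).
\]
The right side is unchanged when $(i,j)$ and $(l,n)$ are interchanged. Write
$\sim$ for congruence modulo the submodule generated by the $C_{ij}$ with
$\{i,j\}\ne\{1,3\}$. We obtain
\begin{gather*}
s_{12}(Y_{45}+C_{13})\sim s_{45}Y_{12},\qquad
s_{23}(Y_{45}-C_{13})\sim s_{45}Y_{23},\\
s_{34}Y_{12}\sim s_{12}Y_{34},\qquad s_{51}Y_{34}\sim s_{34}Y_{51},\qquad
s_{23}Y_{51}\sim s_{51}Y_{23}.
\end{gather*}
The last three give $s_{23}s_{34}s_{51}Y_{12}\sim s_{12}s_{34}s_{51}Y_{23}$.
Multiplying by $s_{45}$ and using the first two, we find
\begin{equation}\label{eq:pent}
s_{12}s_{23}s_{34}s_{51}C_{13}\sim0 .
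\end{equation}
On $C_{13}$ we have $t_3=-t_1$ and $t_2=-t_4-t_5$. So the polynomial in
\eqref{eq:pent} acts as $(t_2^2-t_1^2)(t_4-t_1)(t_5+t_1)$. In it, $t_1^4$ has
coefficient $1$ and $t_1^2$ has coefficient $-t_4^2-t_5^2$.

On $V$ the even powers of $E$ are self-adjoint and the odd ones are skew. So
there is a linear functional on the span of $1,E,\dots,E^4$ with values
$0,0,1,0,\gamma$ on these operators. It is a finite sum of functionals
$A\mapsto\la Aa_1,a_3\ra$, since those separate operators on $V$. Sum
\eqref{eq:pent} over the corresponding pairs $(a_1,a_3)$.

Each term suppressed in \eqref{eq:pent} contains a factor
$\la E^ra_i,E^sa_j\ra$ or $N(E^ra_1,E^sa_3,E^ua_j)$, with $i\in\{1,3\}$ and
$j\in\{2,4,5\}$. These are finitely many linear forms in $a_j$. Let
$T^\flat\subseteq z^\perp$ be their common kernel. For $a_2,a_4,a_5\in T^\flat$
we conclude that
\[
(\gamma-t_4^2-t_5^2)N(a_2,a_4,a_5)=0 .
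\]
Combining this with its two permutations gives
$(\gamma+t_2^2)N(a_2,a_4,a_5)=0$. Hence, for $w\in T^\flat$, the operator
$d(z,(E^2+\gamma)w)$ maps $T^\flat$ into the finite-dimensional space
$(T^\flat)^\perp$.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $T$ is infinite-dimensional and $R=0$, then $h$ splits.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:suff}(a) we may assume that no nonzero element of $D$ has
finite rank. We shall verify condition (b) of that lemma.

First we find $z$ with $E^2\not\equiv0$. For $z,w\in T$ put $E=d(z,z)$,
$G=d(z,w)$ and $E'=d(w,w)$. By \eqref{eq:S}, the operator $a\mapsto d(a,b)c$ is
congruent to $d(b,c)+\la c,b\ra$. Apply $[d(a,z),E']=2d(d(a,z)w,w)$ to $z$ and
regard the result as an operator in $a$. This gives
\[
d(z,E'z)+\la E'z,z\ra-E'E\equiv2(G^2-\la z,w\ra^2).
\]
Since $d(z,E'z)=[E,E']$, we obtain
\[
EE'+E'E+G^2\equiv-Q(z,z,w,w)\cdot1 .
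\]
The left side is the coefficient of $s^2$ in $d(z+sw,z+sw)^2$. So if all
squares $d(u,u)^2$ had finite rank, then $Q=0$, and $d=-\psi$ would consist of
operators of finite rank. Hence we can fix $z$ with $E^2\not\equiv0$.

If $(E^2-\alpha^2)^2=0$ on $V$ for some $\alpha\ne0$, then $\alpha^{-1}E$
satisfies (b). So assume that this is not the case. Then $E^2$ is not scalar on
$V$, and Lemma~\ref{lem:pent} applies. For $w$ in a subspace of finite
codimension, $b=(E^2+\gamma)w$ satisfies $d(z,b)=0$, and so $Eb=d(z,b)z=0$. In
particular $E^3\equiv-\gamma E$.

Suppose that $\gamma\ne0$. Then $E^4=\gamma E^2+\gamma_0$ on $V$, and
$E^4\equiv-\gamma E^2$ gives $\gamma E^2\equiv\gamma_0$. So $\gamma_0\ne0$, and
$E$ is invertible modulo finite rank. Therefore $E^2\equiv-\gamma$ and
$\gamma_0=-\gamma^2$. But then $(E^2+\gamma)^2=0$ on $V$, which we excluded.

So $\gamma=0$, and we can choose $w$ with $b=E^2w\notin\F z$. By \eqref{eq:S},
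$b\circ Ew=\la b,Ew\ra z$. Now \eqref{eq:P} for $b$ and $Ew$ gives
$d(b,b)=\la b,Ew\ra E$. Hence, for a suitable $s\in\F$, the nonzero vector
$a=b+sz$ satisfies $d(a,a)=0$. Lemma~\ref{lem:flag} provides an element as in
(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\F$ be any field of characteristic $3$. The centroid of $L$ is a field
that preserves the image $\F x$ of $X^2$, so it equals $\F$. Hence
$\bar L=L\otimes\overline\F$ is simple \cite[Chapter X]{Jac}.

Suppose that $L$ is not generated by extremal elements. By
Theorem~\ref{th:split}, some neutral element does not split in $L$, and so it
does not split in $\bar L$. Then $T\ne0$, and the form on $T$ is nonzero by
Lemma~\ref{lem:simple}. Propositions \ref{prop:two}, \ref{prop:frank},
\ref{prop:finite} and \ref{prop:infinite} show that $\bar L$ is on the list.

Conversely, by the first three of these propositions, each algebra on the list
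has a pure extremal element with a neutral element that does not split. By
Theorem~\ref{th:split} it is not generated by extremal elements, and therefore
neither is any of its forms.
\end{proof}

\section{The characteristic 2 case}\label{sec:two}

In characteristic $2$ we follow \cite{CI} and call $x$ extremal if $\ad_x^2=0$
and there is a linear form $g$ on $L$ such that
\begin{equation}\label{eq:premet}
[x,[A,[x,B]]]=g([A,B])x+g(A)[x,B]+g(B)[x,A]\qquad(A,B\in L).
\end{equation}
It is pure if the left side is not identically zero. The familiar algebras of
alternating matrices show that Corollary~\ref{cor:main} has no analogue with
finitely many exceptional dimensions.

\begin{proposition}
Let $\F$ have characteristic $2$, and let $n\ge5$ be a finite or infinite
cardinal. Let $L$ be the Lie algebra of alternating $n\times n$ matrices with
finitely many nonzero entries. Then $L$ is simple and has a pure extremal
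element, but it is not generated by extremal elements.
\end{proposition}

\begin{proof}
The matrices $e_{ij}=E_{ij}+E_{ji}$ form a basis, and $[e_{ij},e_{jk}]=e_{ik}$
for distinct $i,j,k$. The operator $\ad_{e_{ij}}^2$ multiplies $e_{kl}$ by
$|\{i,j\}\cap\{k,l\}|$. As $n\ge5$, these operators separate the basis vectors.
So a nonzero ideal contains one basis vector, and then all of them.

Let $u$ and $v$ be the characteristic vectors of $\{1,2\}$ and $\{3,4\}$. Put
$x=uv^\top+vu^\top$ and $g(A)=u^\top Av$. Then $x^2=0$ and $xAx=g(A)x$ for
$A\in L$. These give $\ad_x^2=0$ and \eqref{eq:premet}. Taking $A=e_{13}$ and
$B=e_{15}$ shows that $x$ is pure.

If $w$ is extremal, then $w^2$ commutes with $L$, so its diagonal entries are
equal. These entries are the squares of the row sums of $w$. Hence all extremal
elements lie in the proper subalgebra of matrices whose row sums are equal.
\end{proof}

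\begin{thebibliography}{CSUW01}

\bibitem[BLW09]{BLW} S.~Bouarroudj, A.~Lebedev and F.~Wagemann, Deformations of
the Lie algebra $\mathfrak o(5)$ in characteristics $3$ and $2$,
arXiv:0909.3572.

\bibitem[Bro82]{Bro82} G.~Brown, Properties of a $29$-dimensional simple Lie
algebra of characteristic three, \emph{Math. Ann.} 261 (1982), 487--492.

\bibitem[Bro84]{Bro84} G.~Brown, Freudenthal triple systems of characteristic
three, \emph{Algebras Groups Geom.} 1 (1984), 399--441.

\bibitem[CI06]{CI} A.~M. Cohen and G.~Ivanyos, Root filtration spaces from Lie
algebras and abstract root groups, \emph{J. Algebra} 300 (2006), 433--454.

\bibitem[CIR08]{CIR} A.~M. Cohen, G.~Ivanyos and D.~Roozemond, Simple Lie
algebras having extremal elements, \emph{Indag. Math.} 19 (2008), 177--188;
arXiv:0711.4268.

\bibitem[CSUW01]{CSUW} A.~M. Cohen, A.~Steinbach, R.~Ushirobira and D.~Wales,
Lie algebras generated by extremal elements, \emph{J. Algebra} 236 (2001),
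122--154; arXiv:math/9903077.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive
Groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[CE25]{CE} I.~Cunha and A.~Elduque, $J$-ternary algebras, structurable
algebras, and Lie superalgebras, arXiv:2506.18486.

\bibitem[CF17]{CF} H.~Cuypers and Y.~Fleischmann, A geometric characterization
of the classical Lie algebras, arXiv:1707.02084.

\bibitem[CM21]{CM} H.~Cuypers and J.~Meulewaeter, Extremal elements in Lie
algebras, buildings and structurable algebras, \emph{J. Algebra} 580 (2021),
1--42.

\bibitem[CRS14]{CRS} H.~Cuypers, K.~Roberts and S.~Shpectorov, Recovering the
Lie algebra from its extremal geometry, arXiv:1410.5937.

\bibitem[DM24]{DM} T.~De Medts and J.~Meulewaeter, $5\times5$-graded Lie
algebras, cubic norm structures and quadrangular algebras, arXiv:2407.10672.

\bibitem[Eld06]{Eld} A.~Elduque, New simple Lie superalgebras in characteristic
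$3$, \emph{J. Algebra} 296 (2006), 196--233; arXiv:math/0412395.

\bibitem[Fra73]{Fra} M.~Frank, A new simple Lie algebra of characteristic
three, \emph{Proc. Amer. Math. Soc.} 38 (1973), 43--46.

\bibitem[Ger64]{Ger} M.~Gerstenhaber, On the deformation of rings and algebras,
\emph{Ann. of Math.} 79 (1964), 59--103.

\bibitem[Jac62]{Jac} N.~Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem[Kos70]{Kos} A.~I. Kostrikin, A parametric family of simple Lie
algebras, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 34 (1970), 744--756.

\bibitem[KK95]{KK} A.~I. Kostrikin and M.~I. Kuznetsov, On deformations of
classical Lie algebras of characteristic three, \emph{Dokl. Akad. Nauk} 343
(1995), 299--301.

\bibitem[Sme26]{Smet} M.~Smet, Semisimplifying Frank Lie algebras,
arXiv:2602.15577.

\bibitem[Str04]{Str} H.~Strade, \emph{Simple Lie Algebras over Fields of
Positive Characteristic. I}, de Gruyter, 2004.

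\end{thebibliography}

\end{document}
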